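\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\overline d}
\newcommand{\ld}{\underline d}
\DeclareMathOperator{\supp}{supp}

\title[Divergence points of arbitrary measures]{Divergence points of arbitrary measures: large intersections and full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Gibbs measures of conformal systems, and for self-similar measures with the open set condition, the set where the local dimension fails to exist is known to be empty or of full Hausdorff dimension. We show that full dimension requires neither dynamics nor separation. If the dimension of a Radon measure is smaller than the lower dimension $s$ of its support, then the points without a finite local dimension form a set of Hausdorff dimension at least $s$. This holds simultaneously for countably many measures, and with an optimal bound on the size of the oscillation. It applies to self-similar measures with arbitrary overlaps, to equilibrium states of Anosov diffeomorphisms in every dimension, and to local entropies of non-Gibbs measures. We also give an overlapping self-similar measure whose divergence set is neither empty nor of full dimension.
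\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Radon measure on $\R^d$ and let $K$ be its support. For $x\in K$ and $0<r<1$ put
\[
h_\mu(x,r)=\frac{\log\mu(B(x,r))}{\log r}.
\]
The lower and upper limits of $h_\mu(x,r)$ as $r\to0$ are the \emph{lower and upper local dimensions} $\ld_\mu(x)$ and $\ud_\mu(x)$. We call $x\in K$ a \emph{divergence point} if $h_\mu(x,r)$ has no finite limit, and write $D(\mu)$ for the set of such points. Self-similar measures and Gibbs measures satisfy
\begin{equation}\label{eq:poly}
\mu(B(x,r))\ge c\,r^{A}\qquad(x\in K,\ 0<r\le1)
\end{equation}
for some $c,A>0$. Under \eqref{eq:poly}, $D(\mu)$ is exactly the set where $\ld_\mu<\ud_\mu$.

For most measures of dynamical origin $D(\mu)$ is a null set, but it can be large in dimension. Chen and Xiong \cite{CX} proved that $\dim_HD(\mu)=\dim_HK$ for a strongly separated self-similar measure, unless it is the measure of full dimension. Barreira and Schmeling \cite{BS} proved the corresponding statement for Gibbs measures on subshifts of finite type, conformal repellers and surface horseshoes. The self-similar case was refined in \cite{OW,BOS}, extended to the open set condition in \cite{XWG,LWX}, and studied for several measures at once in \cite{Ol}. In these settings there is a dichotomy: $D(\mu)$ is empty or has full dimension.

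These results depend on reading the measure of a ball from a symbolic coding. One then obtains divergence points by concatenating words that are typical for two different invariant measures. This leaves open what happens when the coding does not determine the measure of a ball, as for overlapping self-similar measures, non-conformal systems and measures without the Gibbs property. For overlapping measures there are substitutes under weak separation or dimensional regularity assumptions \cite{FL,BF}. For measures with no structure, the closest results known to us concern Baire typical measures \cite{Ba} and the range of the lower local dimension \cite{BuS}.

In this paper we treat all these cases at once. Let
\[
\dim\mu=\inf\{\dim_HE : E\text{ is Borel and }\mu(\R^d\setminus E)=0\},
\]
and let $\dim_LK$ be the lower dimension of $K$, recalled in Section \ref{s:thick}. One has $\dim_LK=\dim_HK$ if $K$ is a cube, an Ahlfors regular set, or any self-similar set. Our main result is the following.

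\begin{thm}\label{thm:main}
Let $K\subset\R^d$ be closed. Let $\mu_1,\mu_2,\dots$ be Radon measures with support $K$ such that $\dim\mu_i<\dim_LK$ for every $i$. Then, for every ball $B$ centred in $K$,
\[
\dim_H\Big(B\cap\bigcap_{i}D(\mu_i)\Big)\ge\dim_LK .
\]
\end{thm}

For instance, every measure with support $[0,1]$ and dimension less than one has a divergence set of dimension one. Two further consequences are as follows.

\begin{cor}\label{cor:ss}
Let $\mu$ be a self-similar measure on $\R^d$ with support $K$. No separation condition is assumed. If $\dim\mu<\dim_HK$, then
\[
\dim_H\{x\in K:\ld_\mu(x)<\ud_\mu(x)\}=\dim_HK .
\]
\end{cor}

\begin{cor}\label{cor:anosov}
Let $f$ be a transitive $C^2$ Anosov diffeomorphism of a closed $d$-dimensional manifold, and let $\mu$ be the equilibrium state of a H\"older continuous potential. Then either $\mu$ has a positive continuous density and $D(\mu)=\emptyset$, or the set where $\ld_\mu<\ud_\mu$ has Hausdorff dimension $d$.
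\end{cor}

Our approach replaces the two invariant measures of the classical construction by the geometry of $K$ and by $\mu$ itself. Write $s=\dim_LK$ and fix $t\in(\dim\mu,s)$. We first spread mass over $K$ with dimension close to $s$, down to a small scale. We then let this mass follow $\mu$. Since $\dim\mu<t$, its dimension must eventually fall to $t$, and we stop at the first scale where this happens. The main observation is that $h_\mu$ has then dropped to at most about $t/s$ times its value at the change of rule, \emph{whatever that value was}. So we never have to compute $h_\mu$. The open sets obtained in this way are uniformly large in every ball, and they can therefore be intersected. This gives a quantitative form of Theorem \ref{thm:main}, namely Theorem \ref{thm:general}.

\begin{remark}
Alternating between spreading and concentrating mass is familiar from the mass transference principle of Beresnevich and Velani \cite{BV}. Buczolich and Seuret \cite{BuS} use a maximal inequality for an arbitrary measure to construct single points with a prescribed lower local dimension. The intersection step goes back to Falconer \cite{Fa}; see also \cite{FP,EB}.
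\end{remark}

\begin{remark}
We do not determine $\dim_HD(\mu)$ for overlapping self-similar measures with $\dim\mu=\dim_HK$. Proposition \ref{prop:example} shows that the dichotomy is false in that case. Proposition \ref{prop:sharp} shows that $\dim_LK$ cannot be replaced by $\dim_HK$ in Theorem \ref{thm:main}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:thick} collects the facts about the support that we need. In Section \ref{s:lic} we define classes of sets with large intersections, state two results about them (Theorems \ref{thm:int} and \ref{thm:osc}), and deduce Theorem \ref{thm:main}. Section \ref{s:app} contains the applications and the examples. Theorem \ref{thm:int} is proved in Section \ref{s:pf1}, and Theorem \ref{thm:osc} in Section \ref{s:pf2}.

\section{Thick sets}\label{s:thick}

We use the supremum norm on $\R^d$, which does not affect any of the dimensions above. Balls are open, dyadic cubes are half-open, and $\ell(Q)$ is the side length of a cube $Q$. A measure is \emph{carried} by a set if it vanishes on the complement. We write $\mathcal H^s_\infty(E)$ for the infimum of $\sum_k(\operatorname{diam}E_k)^s$ over all countable covers $\{E_k\}$ of $E$.

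\begin{dfn}
A non-empty closed set $K\subset\R^d$ is \emph{$s$-thick} if there is $c>0$ such that
\[
\mathcal H^s_\infty(K\cap B(x,r))\ge c\,r^s\qquad(x\in K,\ 0<r\le1).
\]
We denote by $\dim_LK$ the supremum of the numbers $s\ge0$ for which $K$ is $s$-thick.
\end{dfn}

For compact sets this is the usual lower (Assouad) dimension \cite{KLV}, but we only use the definition just given. Clearly $\dim_LK\le\dim_HK$. An $s$-thick set is $s'$-thick for $s'<s$, because $\mathcal H^{s'}_\infty(E)\ge(2r)^{s'-s}\mathcal H^s_\infty(E)$ when $\operatorname{diam}E\le2r$.

\begin{lem}\label{lem:thick}
If $K$ is Ahlfors regular or self-similar, then $\dim_LK=\dim_HK$.
\end{lem}

\begin{proof}
An Ahlfors $s$-regular set is $s$-thick by the mass distribution principle. Let $K$ be self-similar and $s<\dim_HK$, so that $\mathcal H^s_\infty(K)>0$. For $x\in K$ and $r\le 1$, the set $K\cap B(x,r)$ contains a similar copy of $K$ with ratio at least a constant multiple of $r$. Hence $K$ is $s$-thick.
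\end{proof}

\begin{lem}\label{lem:frostman}
Let $0<s_1<\dim_LK$. There is $C_0\ge1$ with the following property. For all $x\in K$ and $0<r\le1$ there is a probability measure $\sigma_{x,r}$, carried by $K\cap B(x,r/2)$, such that
\begin{equation}\label{eq:frostman}
\sigma_{x,r}(B(z,\rho))\le C_0(\rho/r)^{v}\qquad(z\in\R^d,\ \rho>0,\ 0\le v\le s_1).
\end{equation}
\end{lem}

\begin{proof}
By Frostman's lemma \cite[Theorem 8.8]{Ma}, a compact set $F$ carries a measure of mass at least $c_d\mathcal H^{s_1}_\infty(F)$ that gives mass at most $\rho^{s_1}$ to every ball of radius $\rho$. Apply this to $F=K\cap\overline{B(x,r/4)}$ and normalize. This gives \eqref{eq:frostman} for $v=s_1$. The other cases follow from this one when $\rho\le r$, and are trivial when $\rho>r$.
\end{proof}

\section{Large intersection classes}\label{s:lic}

Throughout this section $K\subset\R^d$ is closed and $s=\dim_LK>0$.

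\begin{dfn}\label{def:full}
Let $0<t\le d$. A relatively open set $U\subset K$ is \emph{$t$-full} if there is $C\ge1$ such that, for all $x\in K$ and $0<r\le1$, the set $U\cap B(x,r)$ carries a probability measure $\nu$ with
\[
\nu(B(z,\rho))\le C(\rho/r)^t\qquad(z\in\R^d,\ \rho>0).
\]
We denote by $\mathcal G^t(K)$ the class of countable intersections of $t$-full sets.
\end{dfn}

The class $\mathcal G^t(K)$ is closed under countable intersections, and $\mathcal G^t(K)\subset\mathcal G^{t'}(K)$ for $0<t'\le t$. The first of our two results is a version of Falconer's theorem \cite{Fa}. Related statements on fractals and in metric spaces are proved in \cite{FP,EB}. We include a short proof in Section \ref{s:pf1}.

\begin{thm}\label{thm:int}
If $F\in\mathcal G^t(K)$, then $\dim_H(F\cap B)\ge t$ for every ball $B$ centred in $K$.
\end{thm}

For a Radon measure $\mu$ with support $K$ and for $0<\theta<1$, define
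\[
D_\theta(\mu)=\{x\in K:\ \ud_\mu(x)\ge s\ \text{ and }\ \ld_\mu(x)\le\theta\,\ud_\mu(x)\},
\]
with the convention $\theta\cdot\infty=\infty$. Note that $D_\theta(\mu)\subset D(\mu)$. The second result is the core of the paper and is proved in Section \ref{s:pf2}.

\begin{thm}\label{thm:osc}
Let $\mu$ be a Radon measure with support $K$. If $0<t<s$ and $\dim\mu\le t$, then $D_{t/s}(\mu)$ contains a set in $\mathcal G^t(K)$.
\end{thm}

Together they give the general form of our main result.

\begin{thm}\label{thm:general}
Let $\mu_1,\mu_2,\dots$ be Radon measures with support $K$, and let $t_i\in(0,s)$ satisfy $\dim\mu_i\le t_i$. Then, for every ball $B$ centred in $K$,
\[
\dim_H\Big(B\cap\bigcap_iD_{t_i/s}(\mu_i)\Big)\ge\inf_it_i .
\]
\end{thm}

\begin{proof}
We may assume that $t=\inf_it_i>0$. By Theorem \ref{thm:osc}, each $D_{t_i/s}(\mu_i)$ contains a set in $\mathcal G^{t_i}(K)\subset\mathcal G^t(K)$. Apply Theorem \ref{thm:int} to the intersection of these sets.
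\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $0<t<s$, apply Theorem \ref{thm:general} with $t_i=\max\{t,\dim\mu_i\}$. Then let $t\to s$.
\end{proof}

\begin{remark}
The class $\mathcal G^t(\R^d)$ is invariant under similarities. By Theorem \ref{thm:int}, its members are therefore sets with large intersection in the sense of \cite{Fa}. Thus, if $\supp\mu=\R^d$ and $\dim\mu<d$, then $D(\mu)$ contains a set in Falconer's class $\mathcal G^t$ for every $t<d$.
\end{remark}

\begin{remark}
Theorem \ref{thm:general} also bounds the singularity spectrum from below. Suppose that \eqref{eq:poly} holds, so that $\ud_\mu\le A$. Then
\[
\dim_H\{x:\ld_\mu(x)\le\alpha\}\ge s\alpha/A\qquad\text{whenever }A\dim\mu/s<\alpha<A.
\]
\end{remark}

\section{Applications}\label{s:app}

We begin with a local form of Theorem \ref{thm:main}.

\begin{cor}\label{cor:interior}
If $\supp\mu$ has non-empty interior in $\R^d$ and $\dim\mu<d$, then $\dim_HD(\mu)=d$.
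\end{cor}

\begin{proof}
Restrict $\mu$ to a closed cube contained in $\supp\mu$. This does not change the local dimensions in the interior of the cube. Apply Theorem \ref{thm:main} with $B$ equal to that interior.
\end{proof}

\subsection{Self-similar and self-affine measures}
Let $S_1,\dots,S_m$ be contractions of $\R^d$, and let $(p_i)$ be a probability vector with positive entries. Let $\mu=\sum_ip_i(S_i)_*\mu$ be the invariant probability measure and $K$ its support. For $x\in K$ and $r\le1$, the ball $B(x,r)$ contains a set $S_{i_1}\cdots S_{i_n}(K)$ with $n=O(\log(2/r))$. This set has measure at least $(\min_ip_i)^n$, so \eqref{eq:poly} holds.

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Combine \eqref{eq:poly}, Lemma \ref{lem:thick} and Theorem \ref{thm:main}.
\end{proof}

In the same way, Corollary \ref{cor:interior} applies to every self-affine measure of dimension less than $d$ whose support has non-empty interior.

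For a concrete family, take $1/2<\lambda<1$ and $0<p<1$. Let $\mu_{\lambda,p}$ be the Bernoulli convolution generated by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$ with weights $p$ and $1-p$. Its support is $[0,1]$, and its dimension is less than one whenever
\[
-p\log p-(1-p)\log(1-p)<\log(1/\lambda).
\]
Hence any countable collection of such measures has a set of common divergence points of Hausdorff dimension one. No Diophantine condition on the parameters is needed.

\subsection{Anosov diffeomorphisms}

\begin{proof}[Proof of Corollary \ref{cor:anosov}]
The measure $\mu$ is ergodic and has the Gibbs property \cite{Bo}. Every ball of radius $r$ contains a two-sided Bowen ball of length $O(\log(2/r))$. Hence $\mu$ has full support and satisfies \eqref{eq:poly}. If $\dim\mu<d$, then Corollary \ref{cor:interior}, applied in a chart, gives the second alternative.

Suppose that $\dim\mu=d$. Let $\lambda_i$ be the Lyapunov exponents of $\mu$ and $m_i$ their multiplicities. Ledrappier and Young \cite{LY} proved that there are numbers $\gamma_i\in[0,m_i]$ such that $\ud_\mu\le\sum_i\gamma_i$ almost everywhere and the entropy of $\mu$ equals
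\[
\sum_{\lambda_i>0}\lambda_i\gamma_i=\sum_{\lambda_i<0}|\lambda_i|\gamma_i .
\]
Thus $\gamma_i=m_i$ for all $i$. Let $J^u$ and $J^s$ be the unstable and stable Jacobians. The potentials $-\log J^u$ and $\log J^s$ both have pressure zero, so $\mu$ is the equilibrium state of both. They therefore have equal sums along periodic orbits. This means that $|\det Df^n(x)|=1$ whenever $f^n(x)=x$. By the Liv\v sic--Sinai theorem, $f$ preserves a probability measure with a positive continuous density, and this measure is the equilibrium state of $-\log J^u$ (see \cite[Chapter 4]{Bo} for these facts). So it equals $\mu$, and $\ld_\mu=\ud_\mu=d$ everywhere.
\end{proof}

\subsection{Local entropies}
The next statement removes the Gibbs assumption from the theorem of Barreira and Schmeling \cite{BS} on local entropies. The entropy of a non-compact set is taken in Bowen's sense.

\begin{cor}
Let $X\subset\{1,\dots,\kappa\}^{\mathbb N}$ be a topologically mixing subshift of finite type. Let $\mu$ be any fully supported ergodic probability measure on $X$ other than the measure of maximal entropy. Then the set of $x\in X$ for which $-\frac1n\log\mu([x_1\dots x_n])$ has no finite limit has topological entropy $h_{\rm top}(X)$.
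\end{cor}

\begin{proof}
Put $b=2\kappa$ and $\iota(x)=\sum_nx_nb^{-n}$. If $x$ and $y$ first differ at position $n$, then $|\iota(x)-\iota(y)|$ is comparable to $b^{-n}$. So $\iota$ turns local entropies into local dimensions and topological entropy into Hausdorff dimension, dividing both by $\log b$. The Parry measure shows that $\iota(X)$ is Ahlfors regular of dimension $h_{\rm top}(X)/\log b$. By the Shannon--McMillan--Breiman theorem, $\dim\iota_*\mu$ is the entropy of $\mu$ divided by $\log b$, which is smaller. Apply Lemma \ref{lem:thick} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Harmonic measure}
Let $\Omega$ be a bounded simply connected planar domain. Its harmonic measure $\omega$ has support $\partial\Omega$, and $\dim\omega=1$ by Makarov's theorem \cite{Mk}. Hence $\dim_HD(\omega)\ge\dim_L\partial\Omega$ whenever $\dim_L\partial\Omega>1$. In particular, $D(\omega)$ has full dimension when $\partial\Omega$ is Ahlfors regular of dimension greater than one.

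\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
There are finite measures $\mu_1,\mu_2,\mu_3$ of dimension zero with the following properties.
\begin{enumerate}
\item $\supp\mu_1=[0,1]$, and $\dim_HD_\theta(\mu_1)=\theta$ for all $0<\theta<1$.
\item $\dim_H\supp\mu_2=1$, and $D(\mu_2)=\emptyset$.
\item $\supp\mu_3=[0,1]$, and $\ld_{\mu_3}=\infty$ outside a set of dimension zero.
\end{enumerate}
\end{prop}

By (1), the bound in Theorem \ref{thm:general} is optimal for every $\theta$. By (2), the lower dimension cannot be replaced by the Hausdorff dimension. By (3), infinite limits must be counted as divergent when \eqref{eq:poly} fails.

\begin{proof}
The sums below run over $n\ge1$ and $0\le k\le2^n$.

(1) Let $\mu_1=\sum n^{-2}2^{-n}\delta_{k2^{-n}}$. Then $\ud_{\mu_1}\le1$ on $[0,1]$, so $D_\theta(\mu_1)\subset\{\ld_{\mu_1}\le\theta\}$. The last set has dimension at most $\theta$ by the usual covering argument. Theorem \ref{thm:general} gives the reverse inequality.

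(2) Let $\mu_2=\sum n^{-2}2^{-n}\delta_{(k2^{-n},2^{-n})}$ on $\R^2$. Its support consists of the atoms, where the local dimension is $0$, and of the segment $[0,1]\times\{0\}$. On the segment, $\mu_2(B(x,r))$ is comparable to $r/\log(1/r)$ for small $r$, so the local dimension is $1$.

(3) Let $\mu_3=\sum2^{-n^2}\delta_{k2^{-n}}$. Outside a set of dimension zero, each $x$ admits $A>0$ such that $|x-k2^{-n}|\ge2^{-An}$ for all $k$ and $n$. Then $B(x,r)$ meets only atoms with $n\ge A^{-1}\log_2(1/r)$, and so $h_{\mu_3}(x,r)\to\infty$.
\end{proof}

The last example shows that overlaps can destroy the dichotomy.

\begin{prop}\label{prop:example}
There is a self-similar measure $\mu$ on $\R^2$ with $\dim\mu=\dim_H\supp\mu=2$ and $\dim_HD(\mu)=1$.
\end{prop}

\begin{proof}
Put $a_0=1/3$ and $a_1=2/3$. For $i\in\{0,1\}$ and $j\in\{0,1,2\}$, take the maps $(x,y)\mapsto((x+i)/2,(y+j)/2)$ with weights
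\[
p_{i0}=a_i/4,\qquad p_{i1}=1/4,\qquad p_{i2}=(1-a_i)/4 .
\]
The support of $\mu$ is $[0,1]\times[0,2]$. The digit $(i,j)$ is uniformly distributed modulo $2$, so the Fourier transform of $\mu$ vanishes on $\mathbb Z^2\setminus\{0\}$. Thus $\mu$ projects to Lebesgue measure on the torus. It therefore has a density $g\le1$, and $g(x,y)+g(x,y+1)=1$ almost everywhere on $(0,1)^2$.

For $x'=2x-i\in(0,1)$, self-similarity gives, almost everywhere,
\[
g(x,y)=a_i\,g(x',2y)+g(x',2y-1)+(1-a_i)\,g(x',2y-2).
\]
It follows that $g\ge1/3$ for $1/2<y<3/2$. Iterating the equation for $y<1/2$ and for $y>3/2$, we see that $g$ is bounded below on $[0,1]\times[\eta,2-\eta]$ for every $\eta>0$. Hence the local dimension equals $2$ off the two horizontal edges, and $\dim_HD(\mu)\le1$.

Let $m$ be the measure on $[0,1]$ whose binary digits are independent with distribution $(a_0,a_1)$. If $y<2^{-n}$, then the first $n$ digits $j$ of $y$ vanish. So, for every dyadic interval $I\subset[0,1]$ of length $2^{-n}$,
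\[
\mu\big(I\times[0,2^{-n})\big)=c\,4^{-n}m(I),\qquad c=\mu([0,1]\times[0,1))>0 .
\]
Consequently, for $x\in[0,1]$ and small $r$,
\[
C^{-1}r^2\,m(B(x,r/2))\le\mu(B((x,0),r))\le Cr^2\,m(B(x,3r)).
\]
Thus $D(m)\times\{0\}\subset D(\mu)$. Since $\dim m<1$, Theorem \ref{thm:main} gives $\dim_HD(m)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:int}}\label{s:pf1}

Let $F=\bigcap_{j\ge1}U_j$, where $U_j$ is $t$-full with constant $C_j$. By inner regularity, after doubling $C_j$, we may assume that the measures in Definition \ref{def:full} have compact support contained in $U_j\cap B(x,r)$. Put $A_0=1$ and $A_j=\prod_{i\le j}18^dC_i$. It suffices to consider a ball $B_0=B(x_0,r_0)$ with $x_0\in K$ and $r_0<1$.

We construct finite families $\mathcal B_j$ of balls centred in $K$, of common radius $r_j$, and weights $w(B)$ with sum $1$ on each family. Distinct balls of $\mathcal B_j$ will be at distance at least $3r_j$, and we shall have
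\begin{equation}\label{eq:weight}
w(B)\le A_j(r_j/r_0)^t\qquad(B\in\mathcal B_j).
\end{equation}
We start with $\mathcal B_0=\{B_0\}$ and $w(B_0)=1$.

Suppose that $\mathcal B_{j-1}$ has been defined. For $B\in\mathcal B_{j-1}$, let $\nu_B$ be the measure on $U_j\cap B$ given by Definition \ref{def:full}. Choose a power of two $r_j<r_{j-1}/2$ so small that
\begin{equation}\label{eq:small}
A_{j+1}\le r_j^{-1/j},
\end{equation}
and that, for all $B\in\mathcal B_{j-1}$ and $y\in\supp\nu_B$,
\[
\overline{B(y,r_j)}\subset B\qquad\text{and}\qquad K\cap\overline{B(y,r_j)}\subset U_j .
\]
Divide the dyadic cubes $r_j(k+[0,1)^d)$, $k\in\mathbb Z^d$, into $6^d$ classes according to $k$ modulo $6$. For each $B$, select a class whose union has $\nu_B$-measure $m_B\ge6^{-d}$. For each cube $Q$ of this class with $\nu_B(Q)>0$, pick $y_Q\in Q\cap\supp\nu_B$. Put $B(y_Q,r_j)$ in $\mathcal B_j$ with weight $w(B)\nu_B(Q)/m_B$. The separation property holds by construction, and \eqref{eq:weight} follows from $Q\subset B(y_Q,r_j)$.

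The weights define a probability measure $\nu$ with $\nu(\overline B)=w(B)$ for all the balls of the construction. Since $K$ is closed, $\nu$ is carried by $F\cap B_0$.

Let $j\ge2$ and $r_j\le\rho<r_{j-1}$. A ball $B(z,\rho)$ meets the closure of at most one $B\in\mathcal B_{j-1}$. If it meets $\overline{B(y_Q,r_j)}$, then $Q\subset B(z,3\rho)$. Hence, by \eqref{eq:weight} and \eqref{eq:small},
\begin{align*}
\nu(B(z,\rho))&\le A_{j-1}\Big(\frac{r_{j-1}}{r_0}\Big)^t\,6^dC_j\Big(\frac{3\rho}{r_{j-1}}\Big)^t\\
&\le A_j\Big(\frac{\rho}{r_0}\Big)^t\le r_0^{-t}\rho^{\,t-1/(j-1)}.
\end{align*}
As $j\to\infty$ when $\rho\to0$, the mass distribution principle gives $\dim_H(F\cap B_0)\ge t$. \qed

\section{Proof of Theorem \ref{thm:osc}}\label{s:pf2}

In this section $\mu$, $K$, $s$ and $t$ are as in Theorem \ref{thm:osc}. We write $\theta=t/s$ and $h=h_\mu$. For $0<\varepsilon<1$, let $W_\varepsilon$ be the set of $y\in K$ for which at least one of the following holds:
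\begin{enumerate}
\item[(i)] there is $r\in(0,\varepsilon)$ with $h(y,r)>1/\varepsilon$;
\item[(ii)] there are $r,r'\in(0,\varepsilon)$ with $h(y,r)>s-\varepsilon$ and $h(y,r')<\theta\,h(y,r)+\varepsilon$.
\end{enumerate}
Let $U_\varepsilon$ be the interior of $W_\varepsilon$ relative to $K$. Then
\begin{equation}\label{eq:incl}
\bigcap_{j\ge2}U_{1/j}\subset D_\theta(\mu).
\end{equation}
Indeed, a point with $\ud_\mu(y)=\infty$ belongs to $D_\theta(\mu)$ by definition. If $\ud_\mu(y)<\infty$, then (i) fails for small $\varepsilon$. For $y$ in the intersection, (ii) then holds with $\varepsilon=1/j$ for all large $j$. This gives $\ud_\mu(y)\ge s$ and $\ld_\mu(y)\le\theta\,\ud_\mu(y)$.

It remains to prove that each $U_\varepsilon$ is $t$-full. Fix $\varepsilon$. Choose numbers
\[
t<t_1<u<s_1<s\qquad\text{and}\qquad\eta>0,
\]
with $t_1$ so close to $t$, $u$ so close to $s$, and $\eta$ so small that $u>s-\varepsilon$ and
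\begin{equation}\label{eq:param}
\frac{t_1}{u}(\alpha+\eta)<\theta\alpha+\frac\varepsilon2\qquad\text{for all }0\le\alpha\le\frac2\varepsilon .
\end{equation}
Choose a positive integer $k_0$ with $k_0\eta>2/\varepsilon$, and put $R=3^{k_0}$. Let $\sigma_{x,r}$ be the measures given by Lemma \ref{lem:frostman} for this $s_1$. Below, $C$ denotes constants that depend only on $d$, $C_0$ and the parameters just chosen.

\subsection{Preliminary lemmas}

The measure $\mu$ need not be doubling. The first lemma provides a scale at which it is nearly so.

\begin{lem}\label{lem:doubling}
Let $0<\delta<1$. Suppose that $\mu(B(x,\delta))\ge\delta^{2/\varepsilon}$ and $\mu(B(x,R\delta))\le1$. Then there is $r\in[\delta,R\delta/3]$ with
\[
\mu(B(x,r))\ge\delta^\eta\,\mu(B(x,3r)).
\]
\end{lem}

\begin{proof}
If the inequality failed for $r=3^k\delta$ and all $0\le k<k_0$, we would have $\mu(B(x,R\delta))>\delta^{2/\varepsilon-k_0\eta}>1$.
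\end{proof}

The second lemma is the stopping argument. It is the only place where the assumption on $\dim\mu$ is used.

\begin{lem}\label{lem:stop}
Let $0<\delta<1$, and let $\lambda$ be a probability measure that is absolutely continuous with respect to $\mu$. There is a family $\mathcal Q$ of disjoint dyadic cubes, whose union carries $\lambda$, such that
\begin{equation}\label{eq:dense}
\lambda(Q)>\delta^{-u}\ell(Q)^{t_1}\qquad(Q\in\mathcal Q).
\end{equation}
Moreover, for any choice of points $x_Q\in Q\cap K$, the probability measure
\[
\nu=\sum_{Q\in\mathcal Q}\lambda(Q)\,\sigma_{x_Q,\ell(Q)}
\]
satisfies $\nu(B(z,\rho))\le C\delta^{-u}\rho^{t_1}$ for all $z\in\R^d$ and $\rho>0$.
\end{lem}

\begin{proof}
Call a dyadic cube \emph{dense} if it satisfies the inequality in \eqref{eq:dense}. A dense cube has side less than $1$, so it lies in a maximal dense cube. Let $\mathcal Q$ be the family of maximal dense cubes.

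Since $\dim\mu<t_1$, the measure $\lambda$ is carried by a Borel set $E$ of zero $t_1$-dimensional Hausdorff measure. Let $N$ be the part of $E$ not covered by $\mathcal Q$. We can cover $N$ by dyadic cubes $Q_k$, each meeting $N$, with $\sum_k\ell(Q_k)^{t_1}$ arbitrarily small. None of these cubes is dense, so $\lambda(N)\le\delta^{-u}\sum_k\ell(Q_k)^{t_1}$. Hence $\lambda(N)=0$.

If a dyadic cube $Q'$ contains a member of $\mathcal Q$, possibly $Q'$ itself, then its parent is not dense. Therefore
\begin{equation}\label{eq:parent}
\lambda(Q')\le2^{t_1}\delta^{-u}\ell(Q')^{t_1}.
\end{equation}

Now fix a ball $B(z,\rho)$, and let $\rho'\in[\rho,2\rho)$ be a power of two. A cube $Q\in\mathcal Q$ contributes to $\nu(B(z,\rho))$ only if its distance from $z$ is less than $\rho+\ell(Q)$. The contributing cubes with $\ell(Q)\le\rho'$ lie in at most $C$ dyadic cubes of side $\rho'$. By \eqref{eq:parent}, their total contribution is at most $C\delta^{-u}\rho^{t_1}$.

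For each power of two $\ell>\rho'$, at most $C$ cubes of side $\ell$ contribute. By \eqref{eq:parent} and \eqref{eq:frostman}, each of them contributes at most
\[
C\delta^{-u}\ell^{t_1}(\rho/\ell)^{s_1}=C\delta^{-u}\rho^{t_1}(\rho/\ell)^{s_1-t_1}.
\]
Since $s_1>t_1$, the sum over $\ell$ is at most $C\delta^{-u}\rho^{t_1}$.
\end{proof}

\subsection{Key lemma}

\begin{lem}\label{lem:key}
There is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and $x\in K$, and suppose that
\begin{equation}\label{eq:light}
\mu(B(x,R\delta))\le\delta^u .
\end{equation}
Then $U_\varepsilon\cap B(x,R\delta)$ carries a probability measure $\nu_x$ such that
\begin{equation}\label{eq:key}
\nu_x(B(z,\rho))\le C\delta^{-u}\rho^{t_1}\qquad(z\in\R^d,\ \rho>0).
\end{equation}
\end{lem}

\begin{proof}
We take $\delta_0<\varepsilon/R$, and impose one more smallness condition below.

\smallskip
\emph{Case 1: $\mu(B(x,\delta))<\delta^{2/\varepsilon}$.} For $y\in K\cap B(x,\delta/2)$ we have
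\[
\mu(B(y,\delta/2))<\delta^{2/\varepsilon}\le(\delta/2)^{1/\varepsilon},
\]
so $y$ satisfies (i). Thus the relatively open set $K\cap B(x,\delta/2)$ lies in $U_\varepsilon$. Take $\nu_x=\sigma_{x,\delta}$. Then \eqref{eq:key} follows from \eqref{eq:frostman} with $v=t_1$, because $t_1<u$.

\smallskip
\emph{Case 2: $\mu(B(x,\delta))\ge\delta^{2/\varepsilon}$.} Let $r$ be given by Lemma \ref{lem:doubling}, and define $\alpha$ by $\mu(B(x,3r))=\delta^\alpha$. Then
\[
u\le\alpha\le2/\varepsilon\qquad\text{and}\qquad\mu(B(x,r))\ge\delta^{\alpha+\eta}.
\]
Apply Lemma \ref{lem:stop} to the normalized restriction $\lambda$ of $\mu$ to $B(x,r)$. Every $Q\in\mathcal Q$ has $\lambda(Q)>0$, so we may choose $x_Q\in Q\cap K\cap B(x,r)$. Let $\nu_x$ be the resulting measure. It satisfies \eqref{eq:key}, and it is carried by the union of the relatively open sets $K\cap B(x_Q,\ell(Q)/2)$. It therefore suffices to show that each point $y$ of such a set lies in $B(x,R\delta)$ and satisfies (ii).

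Write $\ell=\ell(Q)$. From \eqref{eq:dense} and $\lambda(Q)\le1$ we get
\begin{equation}\label{eq:ell}
\ell^{t_1/u}<\delta ,
\end{equation}
and in particular $\ell<\delta\le r$. Hence $|y-x|<2r$, so $y\in B(x,R\delta)$ and $B(y,r)\subset B(x,3r)$. As $\delta\le r<1$, we obtain $\mu(B(y,r))\le\delta^\alpha\le r^\alpha$. That is,
\begin{equation}\label{eq:high}
h(y,r)\ge\alpha\ge u>s-\varepsilon .
\end{equation}

On the other hand, $Q\subset B(y,2\ell)$. Using \eqref{eq:dense}, and then \eqref{eq:ell} together with $\alpha+\eta-u>0$, we find
\[
\mu(B(y,2\ell))\ge\mu(B(x,r))\,\lambda(Q)\ge\delta^{\alpha+\eta-u}\,\ell^{t_1}\ge\ell^{(t_1/u)(\alpha+\eta)} .
\]
By \eqref{eq:param}, this gives
\[
h(y,2\ell)\le\Big(\theta\alpha+\frac\varepsilon2\Big)\frac{\log\ell}{\log2\ell}.
\]
Since $\ell<\delta_0$ and $\alpha\le2/\varepsilon$, the right-hand side is less than $\theta\alpha+\varepsilon$ if $\delta_0$ is small enough in terms of $\varepsilon$. With \eqref{eq:high} we conclude that $h(y,2\ell)<\theta\,h(y,r)+\varepsilon$. Both $r$ and $2\ell$ are less than $\varepsilon$, so (ii) holds with $r'=2\ell$.
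\end{proof}

\subsection{Proof of Theorem \ref{thm:osc}}

Fix $x_0\in K$ and $0<r_0\le1$, and put $\sigma=\sigma_{x_0,r_0}$. Let $\delta<\delta_0$ be a power of two such that
\begin{equation}\label{eq:delta}
R\delta<r_0/2\qquad\text{and}\qquad\delta^{s_1-u}\le r_0^{s_1-t_1}.
\end{equation}
For each dyadic cube $P$ of side $\delta$ with $\sigma(P)>0$, choose $x_P\in P\cap K\cap B(x_0,r_0/2)$. By \eqref{eq:frostman},
\begin{equation}\label{eq:P}
\sigma(P)\le C_0(\delta/r_0)^{s_1}.
\end{equation}
Call $P$ \emph{light} if $x_P$ satisfies \eqref{eq:light}, and \emph{heavy} otherwise.

The balls $B(x_P,R\delta)$ lie in $B(x_0,r_0)$, and each point belongs to at most $C$ of them. So there are at most $C\mu(B(x_0,r_0))\delta^{-u}$ heavy cubes. By \eqref{eq:P}, their total $\sigma$-measure is at most
\[
C\mu(B(x_0,r_0))\,r_0^{-s_1}\delta^{s_1-u}.
\]
We choose $\delta$ so small that this is at most $1/2$.

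Using Lemma \ref{lem:key}, define
\[
\nu=\sum_{P\text{ light}}\sigma(P)\,\nu_{x_P}.
\]
This measure has mass between $1/2$ and $1$, and it is carried by $U_\varepsilon\cap B(x_0,r_0)$. We estimate $\nu(B(z,\rho))$ in two ranges.

If $\rho\ge\delta$, then every contributing cube $P$ lies in $B(z,(R+2)\rho)$. By \eqref{eq:frostman},
\[
\nu(B(z,\rho))\le\sigma\big(B(z,(R+2)\rho)\big)\le C(\rho/r_0)^{t_1}.
\]
If $\rho<\delta$, then at most $C$ cubes contribute. By \eqref{eq:P}, \eqref{eq:key} and \eqref{eq:delta},
\[
\nu(B(z,\rho))\le C(\delta/r_0)^{s_1}\delta^{-u}\rho^{t_1}\le C(\rho/r_0)^{t_1}.
\]

The constant $C$ does not depend on $x_0$, $r_0$ or $\delta$. Normalizing $\nu$, we see that $U_\varepsilon$ is $t_1$-full, and hence $t$-full. Thus $\bigcap_{j\ge2}U_{1/j}\in\mathcal G^t(K)$, and Theorem \ref{thm:osc} follows from \eqref{eq:incl}. \qed

\end{document}
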